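\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title[Radial singularities and the Fermat foliation]{Radial singularities, initial forms, and the Fermat foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
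\subjclass[2020]{Primary 32S65; Secondary 37F75, 14N20, 13H10}
\keywords{Foliation by curves, radial singularity, Fermat foliation, inflection divisor, Cayley--Bacharach relation}

\begin{document}
\begin{abstract}
We determine the largest number of radial singularities of a foliation by curves on complex projective space, and all foliations that attain it. A foliation of degree $d\ge2$ on $\PP^n$, $n\ge2$, with isolated singularities has at most $(d-1)^n+n+1$ radial points. The bound comes from the leading terms of the trace-free derivative along a general hyperplane. Equality characterises the Fermat foliation, with two exceptions: Lins Neto's pencil of degree four on the plane, and a pencil of degree three on $\PP^3$ whose radial points form the Reye configuration. In the plane, the classification rests on a factorisation of the inflection divisor. In higher dimensions it rests on the linear relations among the radial points.
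\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The number of singularities of a foliation on projective space, counted with multiplicity, is fixed by its degree. Their local types are not. The most special non-degenerate type is the radial one, where the linear part is a non-zero multiple of the identity and a smooth separatrix leaves in every direction. Transverse base points of pencils are radial, and so are the non-degenerate singularities of a plane foliation that lie on three invariant lines. As with the nodes of a hypersurface, one asks how many such points can occur in a given degree. We answer this question over $\C$.

Consider the two homogeneous vector fields
\begin{equation}\label{eq:fields}
\theta_F=\sum_{i=0}^n x_i^d\,\partial_i,
\qquad
\theta'=\sum_{i=0}^n\Big(\prod_{j\ne i}x_j\Big)^{d-2}\partial_i .
\end{equation}
The first defines the \emph{Fermat foliation}. For $n\ge2$, the two have the same degree exactly when $(n,d)$ is $(2,4)$ or $(3,3)$.

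\begin{theorem}\label{thm:main}
Let $\cF$ be a foliation by curves of degree $d\ge2$ on $\PP^n_\C$, $n\ge2$, with isolated singularities. Then $\cF$ has at most
\[
(d-1)^n+n+1
\]
radial singularities. If equality holds, then, up to a projective transformation, either $\cF$ is the Fermat foliation, or $(n,d)\in\{(2,4),(3,3)\}$ and $\cF$ belongs to the pencil spanned by $\theta_F$ and $\theta'$. Conversely, the Fermat foliation and all but finitely many members of these two pencils attain the bound.
\end{theorem}

The total number of singularities is $1+d+\dots+d^n$, and the Baum--Bott formula prevents all of them from being radial \cite{BB72}. In the plane, Mar\'in and Pereira showed that the lines dual to radial points lie in the discriminant of the dual web \cite{MP13}. The degree of that curve gives the bound $d^2+d-2$, which is the best earlier bound known to us; Theorem~\ref{thm:main} replaces it by $d^2-2d+4$. The plane Fermat foliations are among the main examples of \cite{MP13}. The pencil with $(n,d)=(2,4)$, together with its twelve radial points, was found by Lins Neto in his work on the Poincar\'e and Painlev\'e problems \cite{LN02}. We have not found the general maximum determined, or its value conjectured, in the literature.

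A radial point satisfies $n^2+n-1$ equations in $n$ unknowns. There is therefore no intersection number that counts these points, and a general foliation has none. Index formulas are also of little help, since a few singularities with large indices can balance many radial ones. We work instead with the whole ideal of the radial points and compute an upper bound for its Hilbert function.

The argument has three parts. First, the foliation is tangent to a general hyperplane along a smooth hypersurface $h=0$. In the complementary affine chart, the trace-free part of the derivative of the vector field has leading terms that depend only on $h$. They generate an ideal of colength at most $n+1$ inside the Jacobian ideal of $h$. This gives the bound, see Theorem~\ref{thm:bound}.

Second, equality determines the Hilbert function of the radial points, and it does so for every general hyperplane at once. For $n,d\ge3$, apart from $(n,d)=(3,3)$, we deduce that all but $n+1$ of the points form a complete intersection, by Lemma~\ref{lem:ci}. Letting the hyperplane vary then separates the variables of the vector field.

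Third, in the plane equality forces the symmetrised derivative of the defining one-form to take its values in a fixed net of conics. The inflection divisor then factors as a product of two Jacobians, by Lemma~\ref{lem:factor}. Outside one cubic curve it consists of invariant lines, and a count of their intersections leaves only the Fermat foliation and Lins Neto's pencil.

Section~\ref{sec:prelim} describes the examples, and Section~\ref{sec:bound} proves the bound. Sections~\ref{sec:ci} and~\ref{sec:plane} treat equality in higher dimensions and in the plane. Section~\ref{sec:cubic} handles cubic foliations of $\PP^3$ and completes the proof. Our use of linear relations among points follows the approach to Cayley--Bacharach theorems through Gorenstein duality explained in \cite{EGH96}. No step relies on a computer calculation.

\section{Linear parts and extremal examples}\label{sec:prelim}

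\subsection{Scalar and radial points}
Throughout, $n,d\ge2$, $k=d-1$ and $W=\C^{n+1}$, with standard basis $e_0,\dots,e_n$. A foliation of degree $d$ is given by a homogeneous polynomial map $\theta\colon W\to W$ of degree $d$, up to a non-zero constant factor and up to polynomial multiples of the Euler field $E(x)=x$. We use the same letter for a point of $\PP(W)$ and a vector representing it. For a linear form $\zeta$, we write $p\otimes\zeta$ for the endomorphism $\eta\mapsto\zeta(\eta)p$.

A point $p$ is singular if $\theta(p)=\lambda p$ for some $\lambda\in\C$. We always assume that there are finitely many such points. The \emph{linear part} $L_p$ is the endomorphism of $W/\C p$ induced by $D\theta(p)-\lambda\id$. In the chart $x_0=1$ the foliation is defined by the vector field with components
\begin{equation}\label{eq:affine}
X_i=\theta_i(1,x_1,\dots,x_n)-x_i\,\theta_0(1,x_1,\dots,x_n),\qquad 1\le i\le n,
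\end{equation}
and $L_p$ is identified with $DX(p)$.

\begin{definition}
A singular point is \emph{scalar} if $L_p$ is a multiple of the identity, and \emph{radial} if this multiple is non-zero. We denote the set of scalar points by $R$. A foliation is \emph{extremal} if it has at least $k^n+n+1$ radial points.
\end{definition}

\subsection{The Fermat foliation and the two pencils}
Let $R_F$ consist of the $n+1$ coordinate points and the $k^n$ points with $x_0^k=\dots=x_n^k$.

\begin{lemma}\label{lem:examples}
The Fermat foliation has isolated singularities, and its set of radial points is $R_F$. If $(n,d)\in\{(2,4),(3,3)\}$, then the following also hold.
\begin{itemize}
\item[(a)] Modulo $E$, the vector fields of degree $d$ tangent to all hyperplanes of the arrangement $\prod_{i<j}(x_i^k-x_j^k)=0$ are the linear combinations of $\theta_F$ and $\theta'$.
\item[(b)] All but finitely many members of this pencil are extremal and are not projectively equivalent to the Fermat foliation.
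\end{itemize}
\end{lemma}

\begin{proof}
The singular points of $\theta_F$ are represented by the non-zero vectors whose non-zero coordinates are $k$-th roots of unity. At such a vector $\lambda=1$, and $D\theta_F$ is diagonal, with entry $d$ at each non-zero coordinate and $0$ elsewhere. It induces a scalar on $W/\C p$ exactly when $p\in R_F$, and that scalar differs from $1$.

For (a), the fields $\sum_i x_i^{jk+1}\partial_i$, for $0\le j<n$, and the field $\theta'$ are tangent to each hyperplane $x_i=\varepsilon x_l$ with $\varepsilon^k=1$. They are generically independent, by the Vandermonde determinant in the $x_i^k$. Their degrees add up to $k\binom{n+1}2$, the number of hyperplanes. By Saito's criterion \cite{Sai80,OT92}, these properties make them a basis of the module of tangent vector fields. In the two cases considered, the basis elements of degree at most $d$ are $E$, $\theta_F$ and $\theta'$.

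For (b), the field $\theta'$ vanishes to order $(n-1)(k-1)=2$ at the coordinate points. Near the other points of $R_F$ it is a function times $\sum_i x_i^{1-k}\partial_i$, a field with value $p$ and derivative $(1-k)\id$ there. Hence every member of the pencil has a singular point with scalar linear part at each point of $R_F$. Having isolated singularities and non-zero linear parts on $R_F$ are open conditions, and $\theta_F$ satisfies them. If a member satisfying them is equivalent to the Fermat foliation, the equivalence preserves $R_F$. This set contains a projective frame, so its stabiliser is finite.
\end{proof}

\subsection{Separated variables}
Two of the classification arguments end with a vector field of the following form.

\begin{lemma}\label{lem:separated}
Let $d\ge3$. Suppose that an extremal foliation is defined by $\theta_0=0$ and $\theta_i=F_i(x_0,x_i)$ for $1\le i\le n$. Then it is projectively equivalent to the Fermat foliation.
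\end{lemma}

\begin{proof}
Let $p$ be a radial point on $x_0=0$, with $\theta(p)=\lambda p$. Since $\theta_0=0$, the scalar induced by $D\theta(p)$ on $W/\C p$ is zero. Thus $D\theta(p)$ has image in $\C p$, and $\lambda\ne0$. If $p_i\ne0$, then $D\theta(p)e_i=d\lambda e_i$, so $p$ is the coordinate point $e_i$. There are therefore at least $k^n+1$ radial points in the chart $x_0=1$.

Put $f_i(t)=F_i(1,t)$. For $c\ne0$, let $\nu_i(c)$ count the roots of $f_i$ at which $f_i'=c$. Then
\[
\nu_i(c)\le k,\qquad \sum_c\nu_i(c)\le k+1,\qquad \sum_c\prod_{i=1}^n\nu_i(c)\ge k^n+1.
\]
If one of the functions $\nu_i$ were bounded by $k-1$, the last sum would be at most $(k-1)(k+1)k^{n-2}<k^n$. Hence, for each $i$, there is $c_i\ne0$ with $\nu_i(c_i)=k$. As $k\ge2$, the polynomial $f_i'-c_i$ is non-zero, has degree $k$, and divides $f_i$. After a translation of $t$ we have $d\cdot f_i=t(f_i'-c_i)$. Comparing coefficients gives
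\[
f_i=a_it^d-\frac{c_i}{k}\,t,\qquad a_i\ne0 .
\]
So $\nu_i$ takes the value $k$ at $c_i$, the value $1$ at $-c_i/k$, and vanishes elsewhere. If the $c_i$ were not all equal, there would be at most $2k^{n-1}\le k^n$ radial points in the chart. They are therefore equal, and rescaling the coordinates makes $X$ a multiple of $\sum_i(x_i^d-x_i)\partial_i$.
\end{proof}

\section{An initial-form bound for the scalar points}\label{sec:bound}

At a scalar point the trace-free part of $DX$ vanishes. These equations alone suffice for the upper bound, which therefore also counts singularities with zero linear part.

\begin{theorem}\label{thm:bound}
A foliation of degree $d$ on $\PP^n$ with isolated singularities has at most $(d-1)^n+n+1$ scalar points.
\end{theorem}

We begin by choosing the hyperplane at infinity. After proving the theorem, we record what the proof gives in the case of equality.

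\subsection{The tangency hypersurface}
For a non-zero linear form $z$ on $W$, put $H=\ker z$ and $h_z=(z\circ\theta)|_H$. Call $z$ \emph{admissible} if $\PP(H)$ contains no singular point and $h_z$ defines a smooth hypersurface of degree $d$ in $\PP(H)$.

\begin{lemma}\label{lem:admissible}
A general linear form is admissible.
\end{lemma}

\begin{proof}
Let $Y\subset\PP(W)\times\PP(W^*)$ consist of the pairs $(p,z)$ with $p$ non-singular and $z(p)=z(\theta(p))=0$. These are two independent linear equations in $z$. They define $Y$ as a $\PP^{n-2}$-bundle, which is smooth and irreducible of dimension $2n-2$. A general $z$ vanishes at none of the finitely many singular points, and the fibre of $Y$ over it is the non-empty scheme $h_z=0$. By generic smoothness, this fibre is smooth of dimension $n-2$.
\end{proof}

\subsection{The initial ideal and proof of Theorem~\ref{thm:bound}}
Fix an admissible $z$ and coordinates with $x_0=z$. Write $h=h_z$ and $h_j=\partial_jh$, and set
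\[
S=\C[x_1,\dots,x_n],\qquad \fm=(x_1,\dots,x_n),\qquad J=(h_1,\dots,h_n).
\]
The $h_j$ form a regular sequence of forms of degree $k$. Hence $\dim S/J=k^n$ and $\dim J/\fm J=n$.

Let $I\subset S$ be the ideal of the finite set $R$. We denote by $\ini(I)$ the homogeneous ideal spanned by the top-degree forms of the elements of $I$. The algebra $S/\ini(I)$ is the graded algebra associated with the degree filtration of $S/I$, so its dimension is $|R|$. Finally, put
\[
I_0=\big(x_ih_j,\ x_ih_i-x_jh_j\ :\ i\ne j\big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For $i\ne j$, the polynomials $\partial_jX_i$ and $\partial_iX_i-\partial_jX_j$ belong to $I$. By \eqref{eq:affine}, the top-degree form of $X_i$ is $-x_ih$. These polynomials therefore have degree at most $d$, and their parts of degree $d$ are $-x_ih_j$ and $x_jh_j-x_ih_i$. Thus $I_0\subseteq\ini(I)$.

The products $x_jh_j$ have a common class $\tau$ modulo $I_0$, which generates $\fm J/I_0$. Given $i$, choose $j\ne i$. Then $x_i\tau$ is the class of $x_j(x_ih_j)$, which is zero. Hence $\fm J/I_0=\C\tau$, and
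\[
|R|\le\dim S/I_0=\dim S/J+\dim J/\fm J+\dim\fm J/I_0\le k^n+n+1. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:triple}
A reduced plane curve invariant under a foliation of degree $d\ge2$ has at most $(d-1)^2+3$ points with three or more distinct tangents. This bound is attained for every $d$.
\end{corollary}

\begin{proof}
Let $f$ be a local equation of the curve. The lowest-order terms of the relation $X(f)\in(f)$ show that $L_p$ preserves each line of the tangent cone. An endomorphism of $\C^2$ with three eigendirections is scalar. Equality holds for the curve $x_0x_1x_2\prod_{i<j}(x_i^k-x_j^k)=0$ and the Fermat foliation.
\end{proof}

\subsection{Relations among the radial points}\label{ss:relations}
For the rest of the paper the foliation is extremal, unless stated otherwise. Every scalar point is then radial. For every admissible $z$ we have $\ini(I)=I_0$, and
\begin{equation}\label{eq:quotient}
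J/I_0\ \text{ has basis }\ h_1,\dots,h_n\ \text{ in degree }k\ \text{ and }\ \tau\ \text{ in degree }k+1 .
\end{equation}
Since $I_0$ is generated by $n^2-1$ forms of degree $d$, we obtain the following.

\begin{lemma}\label{lem:hilbert}
No non-zero form of degree at most $k$ on $W$ vanishes on $R$. The forms of degree $d$ vanishing on $R$ form a space of dimension at most $n^2-1$.
\end{lemma}

A \emph{relation} is a functional $\varphi(f)=\sum_{p\in R}c_pf(p)$ on $S$, and its \emph{support} is the set where $c_p\ne0$. Its \emph{order} is the least degree of a polynomial on which it is non-zero; the zero relation has infinite order. A relation of order at least $j$ is the same as a linear dependence among the conditions imposed by $R$ on forms of degree $j-1$ on $W$. The supports of such relations are thus independent of $z$.

If $\varphi$ has order $j$, its \emph{initial form} $\bar\varphi$ is its restriction to $S_j$, extended by zero to the other graded pieces. Passing to initial forms identifies the relations of order at least $j$, modulo those of larger order, with the dual of $(S/I_0)_j$. We let $S$ act on functionals by $(f\varphi)(g)=\varphi(fg)$.

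\begin{lemma}\label{lem:support}
The union of the supports of non-zero relations $\varphi_1,\dots,\varphi_r$ has at least $\dim\sum_iS\bar\varphi_i$ points when $r=1$, and in general at least $\dim S/\mathfrak a$ points, where $\mathfrak a$ is the common annihilator of $\bar\varphi_1,\dots,\bar\varphi_r$.
\end{lemma}

\begin{proof}
A polynomial vanishing on the union annihilates each $\varphi_i$, so its top-degree form annihilates each $\bar\varphi_i$. The initial ideal of the union is therefore contained in $\mathfrak a$. For $r=1$ we have $S/\mathfrak a\simeq S\bar\varphi_1$.
\end{proof}

This already settles the lowest degree.

\begin{proposition}\label{prop:two}
An extremal foliation of degree two is projectively equivalent to the Fermat foliation.
\end{proposition}

\begin{proof}
Here $J=\fm$, and $S/I_0$ has Hilbert function $(1,n,1)$. Up to a scalar there is one relation $\varphi$ of order two, and none of larger finite order. The pairing $\bar\varphi(x_ih_j)=\delta_{ij}\bar\varphi(\tau)$ is non-degenerate, so $\dim S\bar\varphi=n+2$. By Lemma~\ref{lem:support}, the unique linear dependence among the $n+2$ points of $R$ involves all of them. We may therefore assume that $e_0,\dots,e_n\in R$.

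Since $e_i$ is a scalar point, for $j,l\ne i$ the coefficient of $x_i^2$ in $\theta_j$ is zero, and that of $x_ix_l$ is $c_i\delta_{jl}$ for some constant $c_i$. Hence $\theta_j=a_jx_j^2+x_j\sum_{i\ne j}c_ix_i$, and $\theta\equiv\sum_j(a_j-c_j)x_j^2\partial_j$ modulo $E$. As $e_j$ is radial, $a_j\ne c_j$. Rescaling the coordinates gives $\theta_F$.
\end{proof}

\section{A complete intersection of radial points}\label{sec:ci}

The radial points of the Fermat foliation consist of a complete intersection and a simplex. In most cases this decomposition can be recovered from the relation of highest order, and it then determines the vector field.

\begin{theorem}\label{thm:high}
Let $n,d\ge3$ and $(n,d)\ne(3,3)$. An extremal foliation of degree $d$ on $\PP^n$ is projectively equivalent to the Fermat foliation.
\end{theorem}

\subsection{The relation of highest order}
Put $s=n(k-1)$. The hypotheses of Theorem~\ref{thm:high} give
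\[
s\ge2k\ge k+2.
\]
We use the duality theorem for complete intersections \cite{EGH96}: the algebra $S/J$ vanishes above degree $s$, its part of degree $s$ is a line, and multiplication $(S/J)_e\times(S/J)_{s-e}\to(S/J)_s$ is a perfect pairing.

\begin{lemma}\label{lem:ci}
There is an $n$-dimensional space $G$ of forms of degree $k$ on $W$ whose common zero scheme is a reduced subset $R'\subset R$ of $k^n$ points. For every admissible $z$, restriction to $\ker z$ maps $G$ isomorphically onto the span of the partial derivatives of $h_z$.
\end{lemma}

\begin{proof}
Fix an admissible $z$. By \eqref{eq:quotient}, the algebras $S/I_0$ and $S/J$ agree in degrees at least $k+2$. Thus no non-zero relation has order greater than $s$, and there is a relation $\varphi$ of order $s$, unique up to a scalar. Its support $R'$ is independent of $z$. The annihilator of $\bar\varphi$ is $J$, so $|R'|\ge k^n$ by Lemma~\ref{lem:support}.

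Fix $j$. Among the polynomials with top-degree form $h_j$, choose $g_j$ so that $g_j\varphi$ has the largest possible order $e$. Since $h_j\bar\varphi=0$, we have
\begin{equation}\label{eq:order}
e\ge s-k+1\ge k+1 .
\end{equation}
We claim that $g_j\varphi=0$. Suppose otherwise, and let $\psi$ be its initial form. If $\psi$ vanishes on $J_e$, duality gives $\psi=f\bar\varphi$ for a form $f$ of degree $s-e<k$. Then $(g_j-f)\varphi$ has order greater than $e$, against the choice of $g_j$. So $\psi$ does not vanish on $J_e$. By \eqref{eq:quotient} and \eqref{eq:order}, this forces
\[
e=k+1,\qquad s=2k,\qquad \psi(\tau)\ne0.
\]
Choose $i\ne j$. As $x_ih_j\in\ini(I)$, there is a polynomial $f$ of degree at most $k$ with $x_ig_j\equiv f$ modulo $I$. Therefore
\[
\psi(\tau)=\varphi(g_jx_ih_i)=\varphi(fh_i).
\]
The polynomial $fh_i$ has degree at most $s$, and its part of degree $s$ lies in $J$. The right side is thus zero, a contradiction. This proves the claim.

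It follows that $g_1,\dots,g_n$ vanish on $R'$. Their homogenisations have no common zero on $z=0$, so they define a complete intersection of length $k^n$. This scheme contains $R'$, and hence equals $R'$ and is reduced. Let $G$ be the space of forms of degree $k$ vanishing on $R'$. It is independent of $z$ and is spanned by the homogenised $g_j$, which restrict to the $h_j$.
\end{proof}

\subsection{Moving the hyperplane}
The last assertion of Lemma~\ref{lem:ci} restricts the derivative of $\theta$ along each general hyperplane. These restrictions combine into a single identity.

\begin{lemma}\label{lem:matrix}
There are a matrix $M$ with entries in $G$, a polynomial one-form $u$ and a polynomial $\mu$ such that
\begin{equation}\label{eq:matrix}
D\theta=M+x\otimes u+\mu\id .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_j$ denote the space of forms of degree $j$ on $W$. Let $Z\subset\PP(W^*)$ be the closed set of linear forms that divide a non-zero member of $G$. On an admissible hyperplane, $G$ restricts to a linear system without base points. Its general member there is a smooth hypersurface of degree $k\ge2$ in $\PP^{n-1}$, and is irreducible because $n\ge3$. The members of $\PP(G)$ having a linear factor therefore form a set of dimension at most $n-2$. Each has finitely many factors, so $Z$ has codimension at least two.

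If $z$ is admissible and $\eta\in\ker z$, the form $z(D\theta(x)\eta)$ restricts to $\partial_\eta h_z$ on $\ker z$. By Lemma~\ref{lem:ci},
\[
z(D\theta(x)\eta)=g_{z,\eta}(x)+z(x)\,u_{z,\eta}(x),\qquad g_{z,\eta}\in G,\quad u_{z,\eta}\in P_{k-1}.
\]
Outside $Z$ the spaces $G\oplus zP_{k-1}$ form a subbundle of the trivial bundle with fibre $P_k$. The decomposition therefore exists for all $z\notin Z$, is unique, and depends regularly on $(z,\eta)$.

Let $\Phi\subset\PP(W^*)\times\PP(W)$ be the smooth divisor $z(\eta)=0$. Then $g$ and $u$ are sections of $\cO(1,1)\otimes G$ and $\cO(0,1)\otimes P_{k-1}$ on $\Phi$, outside a subset of codimension at least two. They extend to $\Phi$ by Hartogs' theorem. They then lift to the product, since $H^1(\cO)=H^1(\cO(-1,0))=0$ there. Thus $g_{z,\eta}=z(M\eta)$ and $u_{z,\eta}=u(\eta)$, with $M$ and $u$ as in the statement. The endomorphism $D\theta-M-x\otimes u$ sends each $\eta$ into every hyperplane containing $\eta$. It is therefore scalar.
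\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Lemma~\ref{lem:hilbert}, no non-zero member of $G$ vanishes on $R$. We can therefore choose $p_1,\dots,p_n\in R$ and a basis $\gamma_1,\dots,\gamma_n$ of $G$ with $\gamma_i(p_j)=\delta_{ij}$. Then $M=\sum_i\gamma_iM(p_i)$. Since $p_i$ is a scalar point, \eqref{eq:matrix} shows that $M(p_i)$ differs from a scalar matrix by $p_i\otimes\zeta_i$, for some linear form $\zeta_i$. After changing $\mu$, we obtain
\[
D\theta=\sum_{i=1}^n\gamma_i\,p_i\otimes\zeta_i+x\otimes u+\mu\id .
\]
Applying both sides to $x$ gives $\theta\equiv\frac1d\sum_i\gamma_i\zeta_ip_i$ modulo $E$. We replace $\theta$ by this representative, which changes only $u$ and $\mu$. Differentiating it and renaming $u$ and $\mu$ once more, we find
\begin{equation}\label{eq:rows}
\sum_{i=1}^np_i\otimes(\zeta_i\,\dd\gamma_i-k\gamma_i\,\dd\zeta_i)=x\otimes u+\mu\id .
\end{equation}

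The vectors $p_i$ are independent and the forms $\zeta_i$ are non-zero. Otherwise $\theta$ would take values in a subspace of dimension at most $n-1$, and would vanish on a curve in $\PP^n$. Choose coordinates with $p_i=e_i$. The row of \eqref{eq:rows} with index zero reads $x_0u+\mu\,\dd x_0=0$. Substituting this into the row with index $i$ gives
\[
\zeta_i^{k+1}\,\dd\big(\gamma_i/\zeta_i^k\big)=\mu x_0\,\dd(x_i/x_0).
\]
Hence $\gamma_i/\zeta_i^k$ is a rational function of $x_i/x_0$. It is not constant, because $k\ge2$ and the hypersurfaces $\gamma_j=0$ meet transversally along $R'$. Its poles lie on $\zeta_i=0$, so $\zeta_i$ is a combination of $x_0$ and $x_i$. It follows that $\gamma_i$ also involves only $x_0$ and $x_i$. Thus $\theta_0=0$ and $\theta_i\in\C[x_0,x_i]$, and Lemma~\ref{lem:separated} applies.
\end{proof}

\section{The inflection divisor of an extremal plane foliation}\label{sec:plane}

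For $n=2$ we have $s<2k$, and the argument of Lemma~\ref{lem:ci} fails. On the other hand, at most three independent forms of degree $d$ vanish on $R$. This is restrictive enough to produce invariant lines.

\begin{theorem}\label{thm:plane}
Up to a projective transformation, an extremal foliation of degree $d\ge3$ on $\PP^2$ is the Fermat foliation, or has degree four and belongs to the pencil spanned by $\theta_F$ and $\theta'$.
\end{theorem}

We use the inflection polynomial
\[
\cE=\det(x,\theta,D\theta\cdot\theta).
\]
It vanishes identically only when the leaves are the lines of a pencil \cite{Per01}, so here it is a non-zero form of degree $3d$. In an affine chart it equals $\det(X,DX\cdot X)$. At a singular point its quadratic term is $\det(L_pt,L_p^2t)=\det L_p\cdot\det(t,L_pt)$; compare \cite[\S3.2]{MSS26}, where such local orders are played against a factorisation of $\cE$. In particular, $\cE$ has order exactly two when $L_p$ has distinct non-zero eigenvalues.

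\subsection{A net of conics}
Let $\omega=x\times\theta$, a column of three forms of degree $d+1$ vanishing exactly at the singular points. Put
\[
B=D\omega+(D\omega)^T,\qquad A=D\omega-(D\omega)^T .
\]
Euler's identity and the derivative of $x^T\omega=0$ give
\begin{equation}\label{eq:euler}
Bx=d\cdot\omega,\qquad Ax=(d+2)\,\omega,\qquad x^TBx=0 .
\end{equation}
At a singular point, $D\omega(p)v=p\times L_pv$. Thus $v^TB(p)v=0$ for all $v$ exactly when $L_p$ is scalar. Together with \eqref{eq:euler}, this shows that the common zeros of the entries of $B$ are precisely the points of $R$.

By Lemma~\ref{lem:hilbert}, we can write
\[
B=f_1q_1+f_2q_2+f_3q_3,
\]
where the $f_a$ are forms of degree $d$ vanishing on $R$ and the $q_a$ are constant symmetric matrices. Let $f=(f_1,f_2,f_3)$, let $N$ be the matrix with columns $q_1x,q_2x,q_3x$, and put $\Delta(c)=\det\sum_ac_aq_a$. Then $Nf=d\cdot\omega$.

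\begin{lemma}\label{lem:factor}
One has
\[
\Delta(f)=\det B=2d^2\cE,\qquad \det N\cdot\det Df=-d(d-2)\det B .
\]
\end{lemma}

\begin{proof}
Consider the bilinear form $B$ on a basis $x,\theta,v$, whose determinant is $\omega^Tv$. We have
\[
x^TBx=x^TB\theta=0,\qquad x^TBv=d\cdot\omega^Tv,\qquad \theta^TB\theta=2\theta^T(x\times D\theta\cdot\theta)=-2\cE .
\]
The Gram determinant is therefore $2d^2\cE\,(\omega^Tv)^2$, which proves the first formula.

Differentiating $d\cdot\omega=\sum_af_aq_ax$ gives
\begin{equation}\label{eq:product}
N\cdot Df=d\cdot D\omega-B=\tfrac12\big((d-2)B+d\cdot A\big).
\end{equation}
By transposition, $\det(aB+bA)$ is even in $b$, so it equals $a^3\det B+ab^2\kappa$ for some form $\kappa$. By \eqref{eq:euler} it vanishes at $(a,b)=(d+2,-d)$. Hence $d^2\kappa=-(d+2)^2\det B$. Evaluating at $(a,b)=(d-2,d)$ and dividing by eight proves the second formula.
\end{proof}

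In particular, $\det N$ and $\det Df$ are non-zero. The $q_a$ are thus independent and span a net of conics. We denote the cubic $\det N=0$ by $C$.

\begin{lemma}\label{lem:base}
Let $p\in R$ be a point that is not a base point of the net, and let $\Pi_p\subset\C^3$ be the plane parametrising the conics through $p$. Then $Df(p)$ has image $\Pi_p$, and $p\notin C$.
\end{lemma}

\begin{proof}
Differentiating $\sum_af_a\cdot x^Tq_ax=0$ at $p$ shows that the image of $Df(p)$ lies in $\Pi_p$. By \eqref{eq:product}, $N(p)Df(p)=d\cdot D\omega(p)$, and this matrix has rank two because $p$ is radial. So the image is $\Pi_p$, and $N(p)$ is injective on $\Pi_p$. But $\Pi_p$ is the kernel of $p^TN(p)$, so it contains the kernel of $N(p)$. Hence $N(p)$ is invertible.
\end{proof}

\subsection{The special lines}
Call an irreducible component of $\cE=0$ \emph{special} if it is not contained in $C$.

\begin{lemma}\label{lem:special}
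A special component is an invariant line containing exactly $d$ points of $R$, and it has multiplicity one in $\cE$. Any two special lines meet at a point of $R$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be special. By Lemma~\ref{lem:factor}, $\det Df$ and $\Delta(f)$ vanish to the same positive order along $\Gamma$. Suppose that the projective map defined by $f$ is not constant on $\Gamma$. Then $f\colon\C^3\to\C^3$ maps the cone over $\Gamma$ dominantly to a component of $\Delta=0$. If $e$ is the ramification index, $\det Df$ vanishes to order $e-1$, while $\Delta(f)$ vanishes to order at least $e$. This is a contradiction.

Thus $B=\rho q$ on the cone over $\Gamma$, where $\rho$ is a form of degree $d$ and $q$ is a constant, non-zero, singular matrix. By \eqref{eq:euler}, the singular conic $x^Tqx=0$ contains $\Gamma$. So $\Gamma$ is a line $\alpha=0$, and $x^Tqx=\alpha\beta$ for a linear form $\beta$. Along $\Gamma$ we get
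\[
2d\cdot\omega=\rho\beta\,\nabla\alpha .
\]
Hence $\Gamma$ is invariant, and its singular points are the zeros of the binary form $\rho\beta$. Such a zero is simple exactly when the eigenvalue along $\Gamma$ is non-zero. The zeros of $\rho$ on $\Gamma$ are the points of $R\cap\Gamma$, which are radial. There are therefore exactly $d$ of them, and there is one further singular point $w\notin R$, again a simple zero.

By the Camacho--Sad formula \cite{CS82}, the quotients of the normal eigenvalue by the tangent eigenvalue at these $d+1$ points add up to $\Gamma\cdot\Gamma=1$. Each radial point contributes one, so the quotient at $w$ is $1-d$. It follows that $\cE$ has order two at $w$. Moreover, $N(w)f(w)=0$ and $f(w)\ne0$, so $w\in C$. By Lemma~\ref{lem:factor}, $\det Df$ has order one at $w$. Therefore $\Gamma$ is a simple component of $\cE=0$, and no other special line passes through $w$. Two invariant lines meet at a singular point, so two special lines meet in $R$.
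\end{proof}

For $p\in R$, let $m_p$ be the number of special lines through $p$.

\begin{lemma}\label{lem:three}
If $p\in R$ is not a base point of the net, then $m_p\ge3$. If the net has finitely many base points, at most one such $p$ has $m_p\ge4$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:base} and~\ref{lem:special}, $m_p$ is the order of $\Delta(f)$ at $p$. This order is at least three, and it is larger only if $\Delta$ vanishes on $\Pi_p$.

Suppose that $m_p\ge4$. All conics of the net through $p$ are then singular. They are smooth at $p$, since $N(p)$ is invertible. In affine coordinates $(u,v)$ centred at $p$, they are therefore spanned by $u(1+a)$ and $v(1+b)$, with $a,b$ linear forms. Each of them contains its tangent at $p$, so $u+tv$ divides $ua+tvb$ for all $t\in\C$. This forces $a=b$. The conics through $p$ are thus the products of a fixed line $\ell_p$, not containing $p$, with the lines through $p$.

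Let $p'\ne p$ be a second such point. The two pencils are distinct, so they span the net and have a conic in common. If $\ell_p=\ell_{p'}$, this line consists of base points. Otherwise the common conic is $\ell_p\ell_{p'}$, and $p\in\ell_{p'}$. Both pencils then pass through $p$, so $p$ is a base point. Each alternative contradicts the hypotheses.
\end{proof}

\subsection{The incidence count and proof of Theorem~\ref{thm:plane}}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose first that the net has two distinct base points, which we take to be $e_1$ and $e_2$. Then $B_{11}=B_{22}=0$, so $\omega_1\in\C[x_0,x_2]$ and $\omega_2\in\C[x_0,x_1]$. Setting $x_0=0$ in $x^T\omega=0$ shows that both are divisible by $x_0$. Write $\omega_1=-x_0F_2(x_0,x_2)$ and $\omega_2=x_0F_1(x_0,x_1)$. Then $\omega=x\times(0,F_1,F_2)$, and Lemma~\ref{lem:separated} gives the Fermat foliation.

Suppose now that there is at most one base point. By Lemma~\ref{lem:three}, at most two points of $R$ have $m_p\ne3$. Among the three special lines through any other point of $R$, one avoids these exceptions. Every other special line meets this one in $R$, so there are exactly $2d+1$ special lines. Counting in the same way along an arbitrary special line $\Gamma$ gives
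\begin{equation}\label{eq:line}
\sum_{p\in R\cap\Gamma}(m_p-3)=0 .
\end{equation}
If a point other than the base point had $m_p\ge4$, one of its special lines would avoid the base point and violate \eqref{eq:line}. So only the base point can be an exception, and in that case \eqref{eq:line} shows that it lies on no special line.

Let $\epsilon\in\{0,1\}$ be the number of exceptions. Counting incidences gives $d(2d+1)=3\big((d-1)^2+3-\epsilon\big)$, that is,
\[
(d-3)(d-4)=3\epsilon .
\]
The left side is even, so $\epsilon=0$ and $d\in\{3,4\}$. The special lines divide $\det Df$, whence $2d+1\le3d-3$. Therefore $d=4$, and we have nine invariant lines with twelve triple points. Over $\C$, such an arrangement is projectively equivalent to the dual Hesse arrangement $\prod_{i<j}(x_i^3-x_j^3)=0$; see \cite{LW19}. Lemma~\ref{lem:examples}(a) finishes the proof.
\end{proof}

\section{Cubic foliations of three-space}\label{sec:cubic}

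Only $(n,d)=(3,3)$ remains. There are now twelve radial points, and the relations of highest order form a pencil. Their initial forms span a Hesse pencil of plane cubics, and this forces many triples of points to be collinear.

\subsection{A colouring of the twelve points}
Fix a vector representing each point of $R$. By \eqref{eq:quotient}, $S/I_0$ has Hilbert function $(1,3,6,2)$. Hence the space
\[
V=\Big\{(c_p)\in\C^R:\sum_pc_p\,p^2=0\text{ in }\Sym^2W\Big\}
\]
has dimension two. For an admissible $z$, an element $c\in V$ defines the relation $f\mapsto\sum_pc_pz(p)^2f(p/z(p))$. Its initial form is
\[
T_z(c)=\sum_p\frac{c_p\,p^3}{z(p)}\ \in\ \Sym^3H=S_3^*,\qquad H=\ker z.
\]
Choose a basis $e_1,e_2,e_3$ of $H$ in which the smooth cubic $h_z$ has Hesse form $x_1^3+x_2^3+x_3^3+6m\,x_1x_2x_3$. The generators of $I_0$ are then multiples of $x_ix_j^2+2m\,x_i^2x_l$ and $x_i^3-x_j^3$, with $\{i,j,l\}=\{1,2,3\}$. They are annihilated by
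\[
\cP=\big\langle e_1^3+e_2^3+e_3^3,\ e_1e_2e_3\big\rangle .
\]
Thus $T_z$ maps $V$ isomorphically onto $\cP$.

Let $a,b$ be a basis of $V$, and put $v_p=(a_p,b_p)\in\C^2$. The first derivatives of the two generators of $\cP$ span $\Sym^2H$. The annihilator of $\cP$ therefore has colength $1+3+6+2=12$, and Lemma~\ref{lem:support} shows that every $v_p$ is non-zero. We call $[v_p]\in\PP^1$ the \emph{colour} of $p$.

\begin{lemma}\label{lem:colours}
At most four points of $R$ have a given colour, at most three lie on a line, and at most six lie in a plane. A line through two points of different colours contains a third point of $R$, whose colour differs from both.
\end{lemma}

\begin{proof}
Each non-zero member of $\cP$ has three independent first derivatives, so it generates an $S$-module of dimension $1+3+3+1=8$. By Lemma~\ref{lem:support}, every non-zero element of $V$ has at least eight non-zero entries. Some such element vanishes on any given colour class. Moreover, the squares of four collinear points, or of seven coplanar points, are linearly dependent. The three bounds follow.

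Consider the skew bilinear map $\Sym^3W\times\Sym^3W\to\Sym^3(\Lambda^2W)$ determined by $(p^3,q^3)\mapsto(p\wedge q)^3$. It sends $(e_i^3,e_1e_2e_3)$ to $\prod_j(e_i\wedge e_j)=0$, so it vanishes on $\cP\times\cP$. (These linear conditions on a Hesse pencil are known; see \cite{Roc25}.) Applying the map to $T_z(a)$ and $T_z(b)$ gives
\begin{equation}\label{eq:hesse}
\sum_{\{p,q\}\subset R}\frac{\det(v_p,v_q)\,(p\wedge q)^3}{z(p)z(q)}=0 .
\end{equation}
This holds for general $z$, and hence as an identity of rational functions.

Let $\Gamma$ be a line. Substitute $z_0+tz$ for $z$, where $z_0$ vanishes on $\Gamma$ and at no point of $R\setminus\Gamma$. The coefficient of $t^{-2}$ shows that \eqref{eq:hesse} remains true when the sum is restricted to pairs on $\Gamma$. If $\Gamma$ contains two points of different colours, this sum has a non-zero term, so $\Gamma$ contains a third point. Rescale the three vectors so that $p_1+p_2+p_3=0$; this does not change their colours. Then $p_1\wedge p_2=p_2\wedge p_3=p_3\wedge p_1$, and the identity becomes
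\[
\det(v_{p_1},v_{p_2})\,z(p_3)+\det(v_{p_2},v_{p_3})\,z(p_1)+\det(v_{p_3},v_{p_1})\,z(p_2)=0
\]
for all $z$. The three determinants are therefore equal, and so all are non-zero.
\end{proof}

\subsection{The configuration and the proof of the main theorem}
For $(n,d)=(3,3)$, the set $R_F$ is the point set of the classical Reye configuration. We now recover it from the colouring.

\begin{theorem}\label{thm:cubic}
Up to a projective transformation, an extremal foliation of degree three on $\PP^3$ belongs to the pencil spanned by $\theta_F$ and $\theta'$.
\end{theorem}

\begin{proof}
Fix $o\in R$. By Lemma~\ref{lem:colours}, the points whose colour differs from that of $o$ lie in pairs on lines through $o$. Take two such triples $\{o,p,q\}$ and $\{o,p',q'\}$. Their plane contains at most one more point of $R$. Consider the four pairs with one member in $\{p,q\}$ and one in $\{p',q'\}$. The monochromatic pairs are mutually disjoint. The line through any other pair must pass through the sixth point of the plane, so these pairs are mutually disjoint as well. There are therefore two pairs of each kind.

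It follows that all these lines through $o$ carry the same two further colours. Hence there are three colours, each occurring four times. Label the triples $\{o,p_i,q_i\}$, $1\le i\le4$, with the $p_i$ of one colour. Scale the vectors so that
\[
p_i=w_i-o,\qquad q_i=w_i+o .
\]
For $i\ne j$, the lines $p_iq_j$ and $p_jq_i$ meet at a point of $R$. This point is $w_i+w_j$; it has the colour of $o$ and is different from $o$. For fixed $i$, the three points so obtained are distinct, because they lie on different lines through $p_i$. Only three points of that colour are available. Thus $w_1+w_2$ is proportional to $w_3+w_4$, and $w_1+w_3$ to $w_2+w_4$.

By Lemma~\ref{lem:hilbert}, $R$ spans $W$, so the $w_i$ span a space of dimension at least three. The two proportionalities must then express the same linear dependence, which can only be $w_1+w_2+w_3+w_4=0$. We can therefore choose coordinates in which $o=e_0$ and the $w_i$ are the four vectors $(0,\pm1,\pm1,\pm1)$ with an even number of minus signs. In these coordinates $R=R_F$.

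Let $\alpha=x_i\pm x_j$ with $i\ne j$. The plane $\alpha=0$ contains four lines with three points of $R_F$ each. On such a line, the cubic $\alpha\circ\theta$ has a double zero at each scalar point, so it vanishes identically. A plane cubic cannot contain four lines, so $\alpha\circ\theta$ vanishes on the plane. Thus $\theta$ is tangent to all twelve planes $x_i=\pm x_j$, and Lemma~\ref{lem:examples}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an arbitrary foliation with isolated singularities, the bound is contained in Theorem~\ref{thm:bound}. Equality is classified by Proposition~\ref{prop:two} when $d=2$. For $d\ge3$ it is classified by Theorem~\ref{thm:plane} when $n=2$, by Theorem~\ref{thm:cubic} when $(n,d)=(3,3)$, and by Theorem~\ref{thm:high} in all other cases. The converse is Lemma~\ref{lem:examples}.
\end{proof}

\begin{remark}
Every saturated foliation of the plane has isolated singularities, so for $n=2$ the theorem is unconditional. For $n\ge3$ we make no claim about foliations with a positive-dimensional singular set. Every hyperplane meets such a set, and the proof of Lemma~\ref{lem:admissible} no longer applies.
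\end{remark}

\end{document}
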